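\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Fl}{\mathcal F_\lambda}
\newcommand{\Il}{\mathcal I_\lambda}
\newcommand{\Imin}{I^{\min}}
\newcommand{\tB}{\mathsf B}
\newcommand{\tC}{\mathsf C}
\newcommand{\tD}{\mathsf D}
\newcommand{\Wt}{\widetilde W}
\newcommand{\ga}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\csm}{c^{\mathrm{SM}}}
\DeclareMathOperator{\St}{Stab}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Isotropic flag varieties and weight functions]
{Isotropic flag varieties, stable envelopes\\ and orthosymplectic weight functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

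\begin{abstract}
Let $\Fl$ be a partial flag variety of an orthogonal or symplectic group. We define weight functions for $\Fl$ and prove that they represent the stable envelopes of $T^*\Fl$, multiplied by an explicit Euler class, in equivariant cohomology and K-theory. A weight function is the symmetrization of one product over the signed permutations attached to a chain of alternating symplectic and orthogonal groups. This extends the formula of Rim\'anyi, Tarasov and Varchenko from $GL_n$ to every parabolic subgroup of every classical group. The same construction, applied to both the equivariant and the dynamical variables, gives explicit formulas for the elliptic classes of all Schubert varieties of types $\tB$, $\tC$, $\tD$.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

The stable envelopes of Maulik and Okounkov \cite{MO} are defined for the cotangent bundle of every flag variety $G/P$. For $G=GL_n$, Rim\'anyi, Tarasov and Varchenko \cite{RTV1} computed them in closed form. Up to an Euler class, they are the weight functions of \cite{TV}, which are symmetrizations of explicit products of linear factors. In this paper we prove such a formula for all classical groups $G$ and all parabolic subgroups $P$.

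The formula of \cite{RTV1} has been extended to K-theory \cite{RTV2}, to elliptic cohomology \cite{RTV3}, and to Nakajima and bow varieties \cite{AO, BR}. These extensions concern quotients by products of general linear groups. For an arbitrary $G/P$ there are recursions \cite{MNS, RW1} and sums over subwords of a reduced word \cite{Su, KRW}. Jeon \cite{J} computed motivic classes of degeneracy loci modeled on isotropic Grassmannians. Closest to our subject, Motegi \cite{M} introduced trigonometric weight functions associated with the maximal isotropic Grassmannians of types $\tB$ and $\tC$, and left their relation to stable envelopes for later work. Our functions differ from his. We know of no earlier weight function formula for general isotropic flag varieties.

In Section \ref{sec stab} we recall stable envelopes and the recursion that determines them. In Section \ref{sec wf} we define the weight functions $W_I$. Their variables are attached to the chain
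\[
Sp_{2k},\quad SO_{2k},\quad Sp_{2k-2},\quad SO_{2k-2},\quad\dots,\quad Sp_2,\quad SO_2,
\]
where $k$ is the dimension of the largest isotropic subspace of the flag. They are polynomials, and they satisfy the recursion for arbitrary values of these variables. In Section \ref{sec main} we prove the main result, Theorem \ref{main thm}. It says that their normalized specializations $\Wt_I$, evaluated at the Chern roots $\Gamma$ of the tautological bundles, satisfy
\[
\Wt_I(\Gamma;z)=c_\lambda(\Gamma)\,\St(I)
\]
in cohomology and in K-theory. The class $c_\lambda(\Gamma)$ is given by \eqref{c} and is not a zero divisor. We also identify the cohomological polynomial $\Wt_I$ itself with the characteristic class of a set of matrices. In Section \ref{sec ell} we prove the elliptic version, Theorem \ref{ell thm}. The lemmas on weight functions are proved in Section \ref{sec proofs}.

Several ingredients come from earlier work. Comparing an algebraic recursion with a geometric one is the method of \cite{RTV1}. Chains of orthogonal and symplectic groups were used by Kraft and Procesi \cite{KP} to describe nilpotent orbits. The shape of our product follows the abelianization formula of \cite{AO}. Sums over signed permutations are familiar from the Bethe ansatz with a reflecting boundary. The identities that carry a Hecke operator from one group of the chain to the next were suggested by the Hecke bimodule of the theta correspondence, see \cite{MQYZ}. The symmetry between equivariant and dynamical variables used in Section \ref{sec ell} is that of \cite{RW2}.

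Our construction does not cover the exceptional groups. The elliptic formula needs additional sums over the dynamical variables, so it is not the symmetrization of a single product.

\section{Stable envelopes}\label{sec stab}

\subsection{Isotropic partial flag varieties}
Fix $n\ge1$ and one of the types $\tB,\tC,\tD$. Let $V$ have the basis $e_{\pm1},\dots,e_{\pm n}$, with one more vector $e_0$ in type $\tB$. Equip $V$ with a nondegenerate form that pairs $e_a$ with $e_{-a}$, skew-symmetric in type $\tC$ and symmetric otherwise. Let $G$ be $Sp(V)$ or $SO(V)$. The diagonal torus $A\subset G$ acts on $e_{\pm a}$ with weight $\pm z_a$. Let $B^+\subset G$ be the Borel subgroup preserving the span of $e_1,\dots,e_a$ for every $a\le n$. Its roots are called positive.

Let $\lambda=(\lambda_1,\dots,\lambda_N)$ be positive integers with sum $k$, where $1\le k\le n$. Denote by $\Fl$ the variety of flags of isotropic subspaces
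\[
0=F_0\subset F_1\subset\dots\subset F_N\subset V,\qquad \dim F_i/F_{i-1}=\lambda_i .
\]
It has two components in type $\tD$ with $k=n$, and is connected otherwise. For every proper parabolic subgroup $P$, the variety $G/P$ is a component of some $\Fl$.

\subsection{Fixed points and Schubert cells}
Let $\Il$ be the set of words $I=(I_1,\dots,I_n)$ in the ordered alphabet
\[
1\prec\dots\prec N\prec0\prec\bar N\prec\dots\prec\bar1
\]
that contain exactly $\lambda_i$ letters from $\{i,\bar i\}$ for each $i=1,\dots,N$. These words label the $A$-fixed points $x_I\in\Fl$. At $x_I$, the space $F_i$ is spanned by $F_{i-1}$, the vectors $e_a$ with $I_a=i$, and the vectors $e_{-a}$ with $I_a=\bar i$. The Schubert cell is $\Omega_I=B^+x_I$. Let $\Imin$ be the weakly increasing word without barred letters. Its cell is a point.

Let $\Sigma_n$ be the group of signed permutations of $n$ coordinates. It is generated by the transpositions $s_j=(j,j+1)$, $j<n$, and the sign change $s_n$ of the last coordinate. It acts on words, a sign change being the exchange $i\leftrightarrow\bar i$, with $\bar0=0$.

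An index $j<n$ is an \emph{ascent} of $I$ if $I_j\prec I_{j+1}$. The index $n$ is an ascent if $I_n\prec0$. For an ascent $j$ we have $\dim\Omega_{s_jI}=\dim\Omega_I+1$, except when $j=n$ in type $\tD$. In that case the reflection $e_n\leftrightarrow e_{-n}$ normalizes $B^+$ and maps $\Omega_I$ onto $\Omega_{s_nI}$.

Every word other than $\Imin$ has the form $s_jI$, where $j$ is an ascent of a lexicographically smaller word $I$. Hence every word is reached from $\Imin$ by a sequence of ascents.

\subsection{Equivariant cohomology and K-theory}
We treat the two theories together by setting
\begin{align*}
[x]&=x,&\phi(x)&=1&&\text{in cohomology},\\
[x]&=e^{x/2}-e^{-x/2},&\phi(x)&=e^{x/2}&&\text{in K-theory}.
\end{align*}
In K-theory, a \emph{polynomial} means a Laurent polynomial in fractional powers of the exponentials of the variables. Let $\C^\times$ scale the fibers of $T^*\Fl$ with weight $-h$. Put
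\[
\eta=h/2 .
\]
The dependence of functions on $h$ is omitted from the notation.

Restriction to the fixed points is injective in both theories. We identify a class with the collection of its restrictions, which also gives a meaning to square roots of line bundles.

Divide the variables $\ga=(\ga_1,\dots,\ga_k)$ into consecutive blocks of sizes $\lambda_1,\dots,\lambda_N$. Write $i\sim j$ if $\ga_i$ and $\ga_j$ lie in one block, and let $S_\lambda$ be the group of permutations within blocks. An $S_\lambda$-symmetric polynomial $f(\ga;z)$ defines a class $f(\Gamma;z)$, in which the $i$-th block is replaced by the Chern roots of $F_i/F_{i-1}$. At a fixed point these roots are the weights of $F_i/F_{i-1}$.

The group $\Sigma_n$ acts on classes by $(\sigma\xi)|_{x_{\sigma J}}=\sigma(\xi|_{x_J})$. On $f(\Gamma;z)$ it acts through the variables $z$ only.

\subsection{Stable envelopes}
We use the chamber determined by $B^+$. In cohomology, $\St(I)$ is the unique class in $H^*_{A\times\C^\times}(T^*\Fl)=H_A^*(\Fl)[h]$ with the following properties \cite[Theorem 3.3.4]{MO}:
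\begin{enumerate}
\item[(i)] it is supported on the union of the conormal bundles of the cells contained in the closure of $\Omega_I$;
\item[(ii)] $\St(I)|_{x_I}=\prod_{\beta>0}\beta\,\prod_{\beta<0}(\beta-h)$, where $\beta$ runs over the $A$-weights of $T^*_{x_I}\Fl$;
\item[(iii)] $\deg_z\St(I)|_{x_J}<\dim\Fl$ for $J\ne I$.
\end{enumerate}
By \cite{RV, AMSS1},
\begin{equation}\label{stab H}
\St(I)=(-1)^{\dim\Fl}\,\csm(\Omega_I),
\end{equation}
where $\csm$ is the equivariant Chern--Schwartz--MacPherson class. It is homogenized by $h$ so that its degree is the dimension of the ambient variety.

In K-theory we put
\begin{equation}\label{stab K}
\St(I)=(-1)^{\dim\Fl}\,e^{\eta\dim\Omega_I}\,\omega^{-1/2}\,MC_y(\Omega_I),\qquad y=-e^{-h},
\end{equation}
where $MC_y$ is the motivic Chern class and $\omega$ is the canonical bundle of $\Fl$. Up to normalization, these are the K-theoretic stable envelopes for a suitable slope near zero \cite{FRW, AMSS2, K}.

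\subsection{The recursion}
For a root $\al$ with reflection $s$, define the operator
\begin{equation}\label{T}
T_\al=\frac{[\al+h]}{[\al]}\,s-\frac{[h]\,\phi(\al)}{[\al]}
=\phi(-h)+\frac{[\al+h]}{[\al]}\,(s-1).
\end{equation}
Put $T_j=T_{z_j-z_{j+1}}$ for $j<n$. Let $T_n$ be $T_{z_n}$, $T_{2z_n}$, $s_n$ in types $\tB$, $\tC$, $\tD$, respectively.

\begin{lem}[\cite{MNS}]\label{lem rec}
The class $\St(\Imin)$ vanishes at $x_J$ for $J\ne\Imin$. At $x_{\Imin}$ it equals $\prod_\beta[\beta]$, the product over the $A$-weights of the cotangent space. If $j$ is an ascent of $I$, then $T_j\St(I)=\St(s_jI)$.
\end{lem}

\begin{proof}
The first two statements describe the class of a point. By \cite[Theorems 1.1 and 1.2]{MNS}, if the reflection $s$ in a simple root $\al$ raises the dimension of a cell, then the operators
\[
s-\frac h\al\,(1-s),\qquad\frac{1+ye^{-\al}}{1-e^{-\al}}\,s-\frac{1+y}{1-e^{-\al}}
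\]
send $\csm(\Omega_I)$ to $\csm(\Omega_{sI})$ and $MC_y(\Omega_I)$ to $MC_y(\Omega_{sI})$, respectively. These operators are $T_\al$ and $e^{-\eta}T_\al$. The class $\omega^{-1/2}$ is $\Sigma_n$-invariant, so \eqref{stab H} and \eqref{stab K} give the claim. The case $j=n$ in type $\tD$ follows from $s_n\Omega_I=\Omega_{s_nI}$.
\end{proof}

\section{Weight functions}\label{sec wf}

\subsection{The factors}
Let $J$ be a word of length $m$ whose nonzero letters stand in the positions $a_1<\dots<a_l$. Put $\eps_i=-1$ if $J_{a_i}$ is barred, and $\eps_i=1$ otherwise. For $x=(x_1,\dots,x_l)$ and $y=(y_1,\dots,y_m)$, define
\begin{gather}
K_J(x;y)=\prod_{i=1}^l\Bigl(\,\prod_{b=1}^m[x_i+y_b+\eta]\prod_{b<a_i}[x_i-y_b-\eta]\prod_{b>a_i}[x_i-y_b+\eta]\Bigr),\label{K}\\
M_J(x;y)=\prod_{i=1}^l\eps_i\,\phi\bigl(\eps_i(x_i-y_{a_i})\bigr),\label{M}\\
\Delta^{\tD}(x)=\prod_{i<j}\frac{[x_i-x_j-h]\,[x_i+x_j-h]}{[x_i-x_j]\,[x_i+x_j]},\qquad
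\Delta^{\tC}(x)=\Delta^{\tD}(x)\prod_i\frac{[2x_i-h]}{[2x_i]}.\label{Delta}
\end{gather}

\subsection{Weight functions $W_I$}
Call a word \emph{standard} if it belongs to $\Il$ for $\lambda=(1,\dots,1)$. Fix a standard word $I$ of length $n$ with $k$ nonzero letters. Consider the sequence of \emph{levels}
\[
\tC_k,\ \tD_k,\ \tC_{k-1},\ \tD_{k-1},\ \dots,\ \tC_1,\ \tD_1,
\]
with the first term omitted if $G$ has type $\tC$. Number the levels from the left by $r=1,\dots,L$. A level $\tC_m$ or $\tD_m$ carries variables $t^{(r)}=(t^{(r)}_1,\dots,t^{(r)}_m)$, the factor $\Delta^{(r)}=\Delta^{\tC}$ or $\Delta^{\tD}$, a word $I^{(r)}$ of length $m$, and a subset $\Sigma^{(r)}\subset\Sigma_m$. The word and the subset are defined as follows.
\begin{itemize}
\item At the level $\tC_m$, the word $I^{(r)}$ is the subword of $I$ formed by the letters $i,\bar i$ with $1\le i\le m$. We put $\Sigma^{(r)}=\Sigma_m$.
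\item At the level $\tD_m$, take the same subword and replace the letter $m$ or $\bar m$ by $0$. The set $\Sigma^{(r)}$ consists of the elements whose number of sign changes has the same parity as the number of letters of $I$ in $\{\bar1,\dots,\bar m\}$.
\end{itemize}
Thus the sign of the letter erased at the level $\tD_m$ is remembered by the set $\Sigma^{(r)}$. Put $t^{(0)}=z$, $I^{(0)}=I$ and $t=(t^{(1)},\dots,t^{(L)})$. The \emph{weight function} is
\begin{equation}\label{W}
W_I(t;z)=\sum_{\sigma_1\in\Sigma^{(1)}}\dots\sum_{\sigma_L\in\Sigma^{(L)}}U_I(\sigma_1t^{(1)},\dots,\sigma_Lt^{(L)};z),
\end{equation}
\begin{equation}\label{U}
U_I(t;z)=\prod_{r=0}^{L-1}\Delta^{(r+1)}(t^{(r+1)})\;M^{(r)}_{I^{(r)}}(t^{(r+1)};t^{(r)})\;K_{I^{(r)}}(t^{(r+1)};t^{(r)}).
\end{equation}
Here $M^{(r)}_J=M_J$, with two exceptions if $G$ has type $\tB$:
\begin{equation}\label{MB}
M^{(0)}_J(x;y)=\prod_i\,[x_i+\eta]\,\phi\bigl(\eps_i(x_i-y_{a_i})\bigr),\qquad M^{(1)}_J=\prod_i\eps_i .
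\end{equation}

\begin{example}
In cohomology, for type $\tC$ and $n=k=1$, the only level is $\tD_1$, and
\[
W_{(1)}=t+z_1+\eta,\qquad W_{(\bar1)}=t-z_1-\eta .
\]
\end{example}

\begin{example}
In cohomology, take type $\tC$, $n=k=2$ and $I=(\bar2,\bar1)$. The levels $\tD_2,\tC_1,\tD_1$ carry the words $(0,\bar1),(\bar1),(0)$. Call their variables $(u_1,u_2),v,w$. Then
\begin{align*}
U_I={}&\Delta^{\tD}(u)\,(u_1-z_2+\eta)(u_2-z_1-\eta)\prod_{i,b=1}^2(u_i+z_b+\eta)\\
&\times\frac{2v-h}{2v}\,(v+u_1+\eta)(v+u_2+\eta)(v-u_1-\eta)\,(w+v+\eta).
\end{align*}
To obtain $W_I$, replace $w$ by $-w$, then sum over $v\mapsto\pm v$ and over the four signed permutations of $u$ with an even number of sign changes.
\end{example}

\begin{lem}\label{lem W}
The function $W_I(t;z)$ is a polynomial, symmetric in each group $t^{(r)}$, $r\ge1$. If $j$ is an ascent of $I$, then $T_jW_I=W_{s_jI}$, where $T_j$ acts on $z$.
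\end{lem}

Denote by $t(\ga)$ the substitution
\begin{equation}\label{subst}
t^{(r)}_i=\ga_i-r\eta,\qquad r=1,\dots,L.
\end{equation}
For the standard word $I^\circ=(1,2,\dots,k,0,\dots,0)$, formula \eqref{U} gives
\begin{equation}\label{d}
U_{I^\circ}(t(\ga);z)=d(\ga)\,Q(\ga;z),
\end{equation}
where
\[
Q(\ga;z)=\prod_{i=1}^k\Bigl(\phi(\ga_i-z_i)\prod_{b=1}^n[\ga_i+z_b]\prod_{b<i}[\ga_i-z_b-h]\prod_{b>i}[\ga_i-z_b]\Bigr),
\]
with the additional factor $\prod_i[\ga_i]$ in type $\tB$. We take \eqref{d} as the definition of $d(\ga)$. It is a power of $\phi(\eta)$ times a ratio of products of brackets of nonzero linear forms in $\ga$ and $h$. In particular, it is nonzero and does not depend on $z$.

\begin{lem}\label{lem base}
We have $W_{I^\circ}(t(\ga);z)=d(\ga)\,Q(\ga;z)$.
\end{lem}

\subsection{Weight functions $\Wt_I$}
Let $\lambda$ be arbitrary and $I\in\Il$. Define a standard word $\hat I$ as follows. For each $i$, list the letters $i$ of $I$ from left to right, and then the letters $\bar i$ from right to left. Replace them, in this order, by the indices of the $i$-th block of $\ga$ in increasing order, keeping the bars. Put
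\begin{equation}\label{Wt}
\Wt_I(\ga;z)=\Sym_{S_\lambda}\biggl(\frac{W_{\hat I}(t(\ga);z)}{d(\ga)}\prod_{i<j,\ i\sim j}\frac{[\ga_i-\ga_j-h]}{[\ga_i-\ga_j]}\biggr),
\end{equation}
where $\Sym_{S_\lambda}$ is the sum over $S_\lambda$. This is again the symmetrization of one product. Put also
\begin{equation}\label{c}
c_\lambda(\ga)=\prod_{i>j}[\ga_i-\ga_j-h]\prod_{i<j,\ i\sim j}[\ga_i-\ga_j-h]\;\cdot
\begin{cases}\prod_{i<j}[\ga_i+\ga_j]&\text{in type }\tC,\\[3pt]
\prod_{i\le j}[\ga_i+\ga_j]&\text{in types }\tB,\tD.\end{cases}
\end{equation}
This polynomial is $S_\lambda$-symmetric.

\begin{lem}\label{lem Wt}
For every $\lambda$ the following statements hold.
\begin{enumerate}
\item[(i)] If $j$ is an ascent of $I\in\Il$, then $T_j\Wt_I=\Wt_{s_jI}$.
\item[(ii)] Every $\Wt_I$ is an $S_\lambda$-symmetric polynomial.
\item[(iii)] The class $\Wt_{\Imin}(\Gamma;z)$ vanishes at $x_J$ for $J\ne\Imin$. At $x_{\Imin}$ it equals $c_\lambda(z_1,\dots,z_k)\prod_\beta[\beta]$, the product over the $A$-weights of the cotangent space.
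\end{enumerate}
\end{lem}

Lemmas \ref{lem W}, \ref{lem base} and \ref{lem Wt} are proved in Section \ref{sec proofs}.

\section{Stable envelopes and weight functions}\label{sec main}

\subsection{Main theorem}
The last factor of $c_\lambda(\Gamma)$ is the Euler class of $\Lambda^2F_N$ or $S^2F_N$. It accounts for the equations of isotropy. No fixed point restriction of $c_\lambda(\Gamma)$ vanishes, so this class is not a zero divisor, and the following formula determines the stable envelopes.

\begin{thm}\label{main thm}
Let $G$ be of type $\tB$, $\tC$ or $\tD$. For every $\lambda$ and every $I\in\Il$,
\begin{equation}\label{main}
\Wt_I(\Gamma;z)=c_\lambda(\Gamma)\,\St(I),
\end{equation}
both in equivariant cohomology and in equivariant K-theory.
\end{thm}

\begin{proof}
For $I=\Imin$, compare Lemma \ref{lem Wt}(iii) with Lemma \ref{lem rec}. The class $c_\lambda(\Gamma)$ is $\Sigma_n$-invariant, so multiplication by it commutes with every $T_j$. By Lemmas \ref{lem Wt}(i) and \ref{lem rec}, formula \eqref{main} for $I$ implies the same formula for $s_jI$ whenever $j$ is an ascent of $I$. Every word is reached from $\Imin$ in this way.
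\end{proof}

\begin{rem}
Applying an element $\sigma$ of the Weyl group to \eqref{main} gives the stable envelope of $x_{\sigma I}$ for the chamber translated by $\sigma$. Thus the theorem covers all chambers.
\end{rem}

\begin{example}
For the word $I=(\bar2,\bar1)$ considered above, the sum becomes
\[
\Wt_I=\frac{(\ga_1+\ga_2)\,Q(h-\ga_2,h-\ga_1;z)-h\,Q(\ga_1,\ga_2;z)}{\ga_1+\ga_2-h}.
\]
Here $c_\lambda=(\ga_2-\ga_1-h)(\ga_1+\ga_2)$. Setting $\ga=z$, we find that the restriction of $\St(I)$ to $x_{\Imin}$ is $-2hz_1\bigl(h^2+2z_2(z_1-z_2)\bigr)$.
\end{example}

\subsection{Isotropic matrix Schubert cells}
The polynomial $\Wt_I$ has a geometric meaning before Chern roots are substituted. For $GL_n$ this was found in \cite{FR}. Let $(\C^\times)^k$ act on $\C^k$ with weights $\ga_1,\dots,\ga_k$. Let $\widehat\Omega_I\subset\Hom(\C^k,V)$ be the set of injective maps that send the coordinate flag of type $\lambda$ to an isotropic flag in $\Omega_I$.

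\begin{prop}
In the equivariant cohomology ring $\C[\ga,z,h]$ of $\Hom(\C^k,V)$,
\[
\csm(\widehat\Omega_I)=(-1)^{k(\dim V-1)}\,h^k\,\Wt_I(\ga;z).
\]
\end{prop}

\begin{proof}
Let $P$ be a standard parabolic subgroup of $G$ or $GL_k$, with standard Borel subgroup $P'$. Let $Y\subset\Hom(\C^k,V)$ be locally closed and invariant under $P'$ and both tori. Suppose that $P\times_{P'}Y\to\Hom(\C^k,V)$ is injective. Functoriality of $\csm$ and localization on $P/P'$ give
\begin{equation}\label{push}
\csm(PY)=\sum_w w\Bigl(\csm(Y)\prod_\al\frac{\al-h}{\al}\Bigr),
\end{equation}
where $w$ and $\al$ run over the Weyl group and the positive roots of the Levi subgroup of $P$.

First let $Y$ be the set of invertible upper triangular maps from $\C^k$ to the span of $e_1,\dots,e_k$. It is a product of copies of $\C$, $\C^\times$ and $\{0\}$ in the coordinate lines, so $\csm(Y)=(-1)^{k(\dim V-1)}h^kQ$. For the parabolic subgroup $P\subset GL_k$ of type $\lambda$ we have $PY=\widehat\Omega_{\Imin}$. Now \eqref{push} and Lemma \ref{lem base} prove the claim for $\Imin$.

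Next let $j$ be an ascent of $I$. If $j=n$ in type $\tD$, then $\widehat\Omega_{s_nI}=s_n\widehat\Omega_I$. Otherwise take $Y=\widehat\Omega_I$ and the $j$-th minimal parabolic subgroup $P\subset G$. Then $PY=\widehat\Omega_I\sqcup\widehat\Omega_{s_jI}$, and the right side of \eqref{push} is $(1+T_j)\csm(Y)$. In both cases $\csm(\widehat\Omega_{s_jI})=T_j\csm(\widehat\Omega_I)$. Lemma \ref{lem Wt}(i) completes the induction.
\end{proof}

\section{Elliptic weight functions}\label{sec ell}

\subsection{Elliptic classes}
In this section $0<|q|<1$,
\[
[x]=(e^{x/2}-e^{-x/2})\prod_{i\ge1}\frac{(1-q^ie^x)(1-q^ie^{-x})}{(1-q^i)^2},\qquad
\delta(x,y)=\frac{[x+y]}{[x]\,[y]} .
\]
The factors \eqref{K} and \eqref{Delta} are taken with this bracket.

We use the elliptic classes of Schubert varieties of \cite{RW1, KRW}. They are the elliptic counterparts of \eqref{stab H} and \eqref{stab K}, and for $GL_n$ those papers identify them with the elliptic stable envelopes. For $v,w$ in the Weyl group of $G$, let $E_w(\mu)_v$ be the local class of the Schubert variety of $w$ in $G/B^+$ at the point $v$. It depends on $z$, $h$ and the dynamical variables $\mu\in\C^n$. By \cite[Section 6]{KRW}, written additively, $E_{\mathrm{id}}(\mu)_v$ is $1$ for $v=\mathrm{id}$ and $0$ otherwise, and
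\begin{equation}\label{ell rec}
E_{sw}(\mu)_v=\delta\bigl(-\al(z),\al^\vee(w\mu)\bigr)\,E_w(\mu)_v+\delta(\al(z),h)\;s\bigl(E_w(\mu)_{sv}\bigr).
\end{equation}
Here $s$ is the reflection in a simple root $\al$, we assume $sw>w$, and the operator $s$ in the last term acts on $z$.

By the same reference, the local classes on $G/P$ are
\begin{equation}\label{ell P}
\sum_uE_w(\mu-h\bar\rho_P)_{vu}.
\end{equation}
Here $u$ runs over the Weyl group of $P$, the point $\mu$ is invariant under that group, and $w$ is a minimal coset representative. The weight $\bar\rho_P$ equals $1$ on the simple coroots of the Levi subgroup and $0$ on the other simple coroots. It therefore suffices to compute the meromorphic functions $E_w(\mu)_v$.

\subsection{Transforms}
Let $\Psi(z;\nu)$ be a function on a product of two $\Sigma_m$-invariant subsets of $\C^m$. Consider the relations
\begin{equation}\label{star}
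\delta(\al,h)\,\Psi(s_jz;\nu)-\delta(\kappa,h)\,\Psi(z;s_j\nu)=\delta(\al,-\kappa)\,\Psi(z;\nu).
\end{equation}
Suppose that \eqref{star} holds for all $j<m$ with $(\al,\kappa)=(z_j-z_{j+1},\nu_j-\nu_{j+1})$. We say that $\Psi$ has
\begin{itemize}
\item type $\tB_m$ if \eqref{star} holds for $j=m$ with $(\al,\kappa)=(z_m,2\nu_m)$;
\item type $\tC_m$ if \eqref{star} holds for $j=m$ with $(\al,\kappa)=(2z_m,\nu_m)$;
\item type $\tD_m$ if $\Psi(s_mz;\nu)=\Psi(z;s_m\nu)$.
\end{itemize}
Put $\Psi^\vee(z;\nu)=\Psi(\nu;z)$. Since $\delta(\kappa,-\al)=-\delta(\al,-\kappa)$, this operation exchanges the types $\tB_m$ and $\tC_m$ and preserves the type $\tD_m$.

Write $K$ for the factor \eqref{K} of a word without zeros, and $K_b$ for that of a word whose only zero is in position $b$. For $\Psi$ of type $\mathsf X_m$, where $\mathsf X$ is $\tC$ or $\tD$, and for $p\in\C^m$, put
\[
(\Theta_p\Psi)(z;\nu)=\sum_{x\in\Sigma_mp}\Delta^{\mathsf X}(x)\,K(x;z)\,\Psi(x;\nu)\prod_{i=1}^m[\nu_i+z_i-x_i\pm\eta],
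\]
with the sign $+$ for $\tD$ and $-$ for $\tC$. We assume that $\Delta^{\mathsf X}$ is finite on the orbit $\Sigma_mp$. For $\Psi$ of type $\tB_m$ or $\tD_m$, put $\Theta^\vee_p\Psi=(\Theta_p\Psi^\vee)^\vee$.

Finally, let $\Psi$ have type $\tC_{m-1}$ and let $p\in\C^{m-1}$. For $\nu\in\C^m$ with exactly one zero coordinate $\nu_b$, let $\hat\nu$ be $\nu$ with that coordinate deleted, and put
\begin{align*}
(\Theta^0_p\Psi)(z;\nu)=\sum_{x\in\Sigma_{m-1}p}&\Delta^{\tC}(x)\,K_b(x;z)\,\Psi(x;\hat\nu)\\
&\times\prod_{i<b}[\nu_i+z_i-x_i+\eta]\prod_{i>b}[\nu_i+z_i-x_{i-1}-\eta].
\end{align*}

\begin{lem}\label{lem Theta}
The transform $\Theta_p$ exchanges the types $\tC_m$ and $\tD_m$. The transform $\Theta^\vee_p$ exchanges the types $\tB_m$ and $\tD_m$. The transform $\Theta^0_p$ sends the type $\tC_{m-1}$ to the type $\tD_m$.
\end{lem}

\subsection{The elliptic formula}
Let $h$ and $\ga,\mu\in\C^m$ be generic. A prime deletes the last coordinate of a vector, and a scalar added to a vector is added to each coordinate. Starting from $\Psi^{\tC}=1$ for $m=0$, define the \emph{elliptic weight functions}
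\begin{align*}
\Psi^{\tD}_{\ga,\mu}&=\Theta^\vee_{\mu+\eta}\;\Theta^\vee_{(\mu'+h,\,0)}\;\Theta^0_{\ga'-\eta}\;\Psi^{\tC}_{\ga'-\eta,\,\mu'+h}\,,\\
\Psi^{\tC}_{\ga,\mu}&=\Theta_{\ga-\eta}\;\Pi\,\Psi^{\tD}_{\ga-\eta,\,\mu}\,,\\
\Psi^{\tB}_{\ga,\mu}&=\Theta^\vee_{\mu+\eta}\;\Theta_{\ga-\eta}\;\Psi^{\tC}_{\ga-\eta,\,\mu+\eta}\,.
\end{align*}
The operation $\Pi$ restricts a function to the points $(\sigma(\ga-\eta);\tau\mu)$, where $\sigma,\tau\in\Sigma_m$, and replaces its value by zero if $\sigma\tau^{-1}$ has an odd number of sign changes. It preserves the type $\tD_m$, because all the terms of each defining relation have the same parity. By Lemma \ref{lem Theta}, the function $\Psi^{\mathsf X}_{\ga,\mu}$ has type $\mathsf X_m$ on $\C^m\times\Sigma_m\mu$. It is entire in $z$.

\begin{lem}\label{lem ell base}
Let $z\in\Sigma_m\ga$. Then $\Psi^{\mathsf X}_{\ga,\mu}(z;\mu)=0$ unless $z=\ga$, or $\mathsf X=\tD$ and $z=s_m\ga$. In the iterated sum defining $\Psi^{\mathsf X}_{\ga,\mu}(\ga;\mu)$ exactly one term is nonzero.
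\end{lem}

Lemmas \ref{lem Theta} and \ref{lem ell base} are proved in Section \ref{sec proofs}. By the second of them, $\Psi^{\mathsf X}_{\ga,\mu}(\ga;\mu)$ is a ratio of products of theta functions. It plays the role of $c_\lambda$.

\begin{thm}\label{ell thm}
Let $G$ have type $\mathsf X\in\{\tB,\tC,\tD\}$ and rank $n$. For all $v,w$ in the Weyl group of $G$,
\[
E_w(\mu)_v=\prod_{\beta>0,\ w\beta<0}\delta(\beta^\vee(\mu),h)\;\cdot\;
\frac{\Psi^{\mathsf X}_{\ga,\mu}(z;w\mu)}{\Psi^{\mathsf X}_{\ga,\mu}(\ga;\mu)}\,\bigg|_{\ga=v^{-1}z},
\]
where $\beta$ runs over the roots of $G$. Together with \eqref{ell P}, this gives the elliptic classes of all Schubert varieties in every $G/P$.
\end{thm}

\begin{proof}
For $w=\mathrm{id}$ this is Lemma \ref{lem ell base}, since $s_n$ is not in the Weyl group of type $\tD$.

Relation \eqref{star} holds for every simple root $\al$ of $G$, with its reflection $s$ and $\kappa=\al^\vee(\nu)$. For the root $z_{n-1}+z_n$ of type $\tD$, it follows from the relation for $j=n-1$ by applying $s_n$ to both $z$ and $\nu$. Take $\nu=w\mu$, and suppose that $sw>w$. The relation reads
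\[
\delta(\kappa,h)\,\Psi(z;sw\mu)=\delta(-\al,\kappa)\,\Psi(z;w\mu)+\delta(\al,h)\,\Psi(sz;w\mu).
\]
Passing from $w$ to $sw$ multiplies the product over $\beta$ by the factor with $\beta=w^{-1}\al$, which is $\delta(\kappa,h)$. Replacing $(v,z)$ by $(sv,sz)$ does not change $\ga$. Hence the right side of the theorem satisfies \eqref{ell rec}, and induction on the length of $w$ finishes the proof.
\end{proof}

\section{Proofs of lemmas on weight functions}\label{sec proofs}

Until Section \ref{sec ell proof}, the bracket is that of cohomology or K-theory.

\subsection{Local identities}
In this subsection $x,y,x_i,y_i$ are single variables, $\al=y_1-y_2$ and $\beta=x_1-x_2$. The reflections in $\al,\beta,x,y$ are denoted by $s_\al,s_\beta,s_x,s_y$. We use the elementary formulas
\begin{equation}\label{elem}
[a][b]-[a+c][b-c]=[c][a-b+c],\qquad[a][2b]=[b]\bigl([a+b]+[a-b]\bigr).
\end{equation}

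\emph{A letter next to a zero.} We have
\begin{align}
T_\al\bigl(\phi(x-y_1)[x-y_2+\eta]\bigr)&=\phi(x-y_2)[x-y_1-\eta],\label{L1}\\
T_\al\bigl(\phi(y_2-x)[x-y_1-\eta]\bigr)&=\phi(y_1-x)[x-y_2+\eta].\label{L2}
\end{align}
After division by $\phi(\pm x)$, all terms lie in the two-dimensional space spanned by the translates of $[x]$. So it suffices to check two values of $x$. In \eqref{L1}, both sides equal $-[h]\phi(\al)$ at $x=y_1-\eta$ and $-[\al+h]$ at $x=y_2-\eta$, up to the common factor $\phi(-\eta)$. In \eqref{L2}, both sides equal $[\al+h]$ at $x=y_1+\eta$ and $[h]\phi(\al)$ at $x=y_2+\eta$, up to the same factor.

\emph{Two adjacent letters.} Let $f=[x_1-y_2+\eta][x_2-y_1-\eta]$. Then
\begin{equation}\label{L3}
T_\al f=T_\beta f,\qquad T_\al\bigl(\phi(\beta-\al)f\bigr)=T_\beta\bigl(\phi(\al-\beta)f\bigr).
\end{equation}
Indeed, \eqref{elem} gives $(s_\al-1)f=[\al][\beta+h]$ and $(s_\beta-1)f=[\beta][\al+h]$. So both sides of the first equality are $\phi(-h)f+[\al+h][\beta+h]$. In cohomology the second equality is the same as the first. In K-theory it follows from the first and the operator identity $T_\al\circ\phi(-\al)=\phi(\al)(T_\al+[h])$, used for both $\al$ and $\beta$.

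\emph{The last letter.} Put
\[
g_\pm=\pm\phi\bigl(\pm(x-y)\bigr)[x+y+\eta],\qquad T'_{2x}=\frac{[2x+h]}{[2x]}\,s_x-\frac{[h]}{[2x]}.
\]
Then
\begin{gather}
T_{2y}\,g_+=s_xg_-,\qquad s_yg_+=T_{2x}\,g_-,\label{L4}\\
T_y\bigl([x+\eta]g_+\bigr)=T'_{2x}\bigl(-[x+\eta]g_-\bigr),\qquad T'_{2y}[x+y+\eta]=-s_x[x+y+\eta].\label{L5}
\end{gather}
The first equality in \eqref{L4} is \eqref{L1} with $(y_1,y_2)=(y,-y)$. The second follows by exchanging $x$ and $y$, which sends $g_\pm$ to $-g_\mp$.

For \eqref{L5}, note that $(s_y-1)g_+=-\phi(-\eta)[2y]$ and $(s_x-1)g_-=\phi(-\eta)[2x]$. The second formula in \eqref{elem}, with $(a,b)=(y+h,y)$ and $(a,b)=(x-\eta,x+\eta)$, gives
\begin{align*}
T_y\,g_+&=T_{2y}\,g_+-\phi(-\eta)[h],\\
T'_{2x}\bigl(-[x+\eta]g_-\bigr)&=[x+\eta]\Bigl(s_xg_--\frac{[h]}{[2x]}(s_x-1)g_-\Bigr)=[x+\eta]\bigl(s_xg_--\phi(-\eta)[h]\bigr).
\end{align*}
With \eqref{L4}, this proves the first equality in \eqref{L5}. The second is the first formula in \eqref{elem} with $(a,b,c)=(x-y+\eta,\,2y+h,\,2y)$.

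\subsection{Proof of Lemma \ref{lem W}}\label{sec exch}
\emph{Polynomiality.} We have $s_m\Delta^{\tD}=\Delta^{\tD}$ in rank $m$. Hence the sum at each level is the antisymmetrization of a polynomial over the Weyl group of that level, divided by the Weyl denominator. The result is a symmetric polynomial. In K-theory this requires the exponents in the product of the factors $M$ and $K$ to be weights of the root system of the level. Counting the factors shows that the exponents of $e^{t^{(r)}_i}$ are integers, except at the level $\tD_k$ in type $\tB$, where they all lie in $\frac12+\mathbb Z$. So the requirement holds.

\emph{Pairings.} At a level $r\ge1$ of rank $l$, define the operators $T_1,\dots,T_l$ in the variables $x=t^{(r)}$ according to the type of that level. There is one exception: if $G$ has type $\tB$ and $r=1$, we take $T_l=T'_{2x_l}$. Put
\[
(f,g)=\sum_{\sigma\in\Sigma^{(r)}}\bigl(\Delta^{(r)}fg\bigr)(\sigma x).
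\]
If $\al$ is a simple root of the level, then $\Delta^{(r)}[\al+h]/[\al]$ is invariant under its reflection, and so is the set of summation. Therefore
\begin{equation}\label{adj}
(T_if,g)=(f,T_ig)
\end{equation}
for $i<l$, and also for $i=l$ at a level $\tC_l$. At a level $\tD_l$, formula \eqref{adj} holds for $T_l=s_l$ if the parity of $\Sigma^{(r)}$ is reversed on the right side.

\emph{Induction.} Take the factors of \eqref{U} with index at least $r$, and sum their product over the levels $r+1,\dots,L$. The result depends on $I$ only through $J=I^{(r)}$. Denote it by $\Phi_r(J)$. Then $\Phi_L=1$, $\Phi_0(I)=W_I$, and
\[
\Phi_r(J)=\bigl(\mathcal K_J,\Phi_{r+1}(J')\bigr),\qquad\mathcal K_J=M^{(r)}_J(x;y)\,K_J(x;y).
\]
Here $y=t^{(r)}$ has $m$ coordinates, $x=t^{(r+1)}$ has $l$ coordinates, and $J'=I^{(r+1)}$. Superscripts will indicate the variables on which an operator acts.

We prove by descending induction on $r$ that $T^y_j\Phi_r(J)=\Phi_r(s_jJ)$ for every ascent $j$ of $J$. At $r=L$ there are no ascents. For $r<L$ there are three cases.

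\emph{Case 1: $j<m$ and one of $J_j,J_{j+1}$ is zero.} The pair consists of an unbarred letter followed by $0$, or of $0$ followed by a barred letter. Let $x_i$ be the variable of that letter. Up to a common factor symmetric in $y_j,y_{j+1}$, the functions $\mathcal K_J$ and $\mathcal K_{s_jJ}$ are the two products in \eqref{L1}, or the two products in \eqref{L2}, with $x=x_i$. So $T^y_j\mathcal K_J=\mathcal K_{s_jJ}$. The word $J'$ and the set of summation do not change, and the claim follows. The exceptional factor $M^{(1)}$ of \eqref{MB} does not occur here, since its word has no zeros.

\emph{Case 2: $j=a_i$ and $j+1=a_{i+1}$.} We claim that
\begin{equation}\label{move}
T^y_j\,\mathcal K_J=T^x_i\,\mathcal K_{s_jJ}.
\end{equation}
The function $K_J=K_{s_jJ}$ is the function $f$ of \eqref{L3}, in the variables $x_i,x_{i+1},y_j,y_{j+1}$, times a factor invariant under each of the two transpositions. If $\eps_i=\eps_{i+1}$, or if $M^{(r)}$ is the constant factor of \eqref{MB}, then $M^{(r)}_J=M^{(r)}_{s_jJ}$ is invariant too, and the first identity in \eqref{L3} applies. Otherwise $(\eps_i,\eps_{i+1})=(1,-1)$, since $j$ is an ascent, and the second identity applies.

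The letters that may be replaced by $0$ in passing from $J$ to $J'$ are the two neighbors of $0$ in the alphabet of $J$. Hence $i$ is an ascent of $J'$, and $(s_jJ)'=s_iJ'$. By \eqref{move}, \eqref{adj} and induction,
\begin{equation}\label{step}
T^y_j\Phi_r(J)=\bigl(\mathcal K_{s_jJ},T^x_i\Phi_{r+1}(J')\bigr)=\bigl(\mathcal K_{s_jJ},\Phi_{r+1}(s_iJ')\bigr)=\Phi_r(s_jJ).
\end{equation}

\emph{Case 3: $j=m$.} Then $a_l=m$ and $\eps_l=1$. For $i<l$, the product $[x_i+y_m+\eta][x_i-y_m+\eta]$ is even in $y_m$. For $b<m$, the product $[x_l+y_b+\eta][x_l-y_b-\eta]$ is even in $x_l$. The remaining factors that involve $x_l$ or $y_m$ are those of \eqref{L4} and \eqref{L5}. The two identities \eqref{L4} treat the steps from $\tC$ to $\tD$ and from $\tD$ to $\tC$. The two identities \eqref{L5} treat the steps $r=0$ and $r=1$ in type $\tB$. Thus \eqref{move} holds with $i=l$.

We again have $(s_mJ)'=s_lJ'$ and $T^x_l\Phi_{r+1}(J')=\Phi_{r+1}(s_lJ')$. The last equality holds by induction if $l$ is an ascent of $J'$. Otherwise the level $r+1$ is $\tD_l$ and $J'$ ends in $0$, and the equality holds because $\Phi_{r+1}(J')$ is even in $x_l$. At a level $\tD_l$, formula \eqref{adj} reverses the parity of the set of summation, which is exactly what the new bar in $s_mJ$ requires. So \eqref{step} holds in this case too. \qed

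\subsection{Proof of Lemma \ref{lem base}}
The following observation is valid for all three brackets.

\begin{lem}\label{lem van}
Suppose that $a_i=i$ for all $i$ in \eqref{K}. Let $y$ be a signed permutation of $p=(p_1,\dots,p_m)$, and let $x_i=p_i-\eta$ for $i\le l'$, where $l'\le l$. If $K_J(x;y)\ne0$, then $y_i=p_i$ for $i\le l'$.
\end{lem}

\begin{proof}
Suppose that $y_b=p_b$ for $b<i$. Then $y_b=\pm p_i$ for some $b\ge i$. The factor $[p_i+y_b]$ excludes the minus sign, and the factor $[p_i-y_b]$ excludes $b>i$.
\end{proof}

Consider a nonzero term of \eqref{W} for $I=I^\circ$ and $t=t(\ga)$. We have $\sigma_L=\mathrm{id}$. Suppose that $\sigma_{r+1}=\mathrm{id}$, where $r\ge1$. By \eqref{subst}, Lemma \ref{lem van} applies with $p=t^{(r)}$. At a level $\tC_m$ it gives $\sigma_r=\mathrm{id}$. At a level $\tD_m$ it shows that $\sigma_r$ fixes the first $m-1$ coordinates, and then $\sigma_r=\mathrm{id}$ because its number of sign changes is even. So only the term \eqref{d} remains. \qed

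\subsection{Proof of Lemma \ref{lem Wt}}
(i) An ascent $j$ of $I$ is an ascent of $\hat I$, and $\widehat{s_jI}=s_j\hat I$. For $j<n$ this holds because $s_j$ preserves the relative order of equal letters. For $j=n$, the rightmost letter $i$ becomes the rightmost letter $\bar i$ and keeps its place in the list defining $\hat I$. Now apply Lemma \ref{lem W}. The other factors in \eqref{Wt} do not depend on $z$.

(ii) By Lemma \ref{lem base},
\begin{equation}\label{Wmin}
\Wt_{\Imin}=\Sym_{S_\lambda}\Bigl(Q(\ga;z)\prod_{i<j,\ i\sim j}\frac{[\ga_i-\ga_j-h]}{[\ga_i-\ga_j]}\Bigr).
\end{equation}
In K-theory, the exponents of the $e^{\ga_i}$ in $Q$ are congruent to each other modulo $\mathbb Z$, and those of the $e^{z_b}$ are integers. So \eqref{Wmin} is a polynomial in both theories, and by \eqref{T} it remains one when the operators $T_j$ are applied. Now use (i).

(iii) By the argument of Lemma \ref{lem van}, if $\ga$ consists of $k$ coordinates of a signed permutation of $z$, then $Q(\ga;z)=0$ unless $\ga=(z_1,\dots,z_k)$. Hence \eqref{Wmin} vanishes at $x_J$ for $J\ne\Imin$, and at $x_{\Imin}$ only the identity term survives. The cotangent weights at $x_{\Imin}$ are, for $i\le k$:
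\begin{itemize}
\item $z_i+z_b$ with $b>i$;
\item $z_i-z_b$ with $b>i$ and $b$ outside the block of $i$;
\item $z_i$ in type $\tB$, and $2z_i$ in type $\tC$.
\end{itemize}
Dividing the surviving term by the brackets of these weights leaves the product \eqref{c} at $\ga=(z_1,\dots,z_k)$. \qed

\subsection{Proof of Lemma \ref{lem Theta}}\label{sec ell proof}
The bracket is now the theta function. Put
\[
T_\al(\kappa)=\frac{[\al+h]}{[\al]}\,s-\frac{[h]\,[\kappa-\al]}{[\al]\,[\kappa]},\qquad\chi(\kappa)=\frac{[\kappa+h]}{[\kappa]}.
\]
Relation \eqref{star} says that $T_\al(\kappa)\Psi(\,\cdot\,;\nu)=\chi(\kappa)\Psi(\,\cdot\,;s_j\nu)$. The proof of \eqref{adj} used only the coefficient of $s$, so \eqref{adj} holds for $T_\al(\kappa)$ and sums over an orbit $\Sigma_mp$. In type $\tD$ it holds for $s_m$ as well.

We need the elliptic forms of the local identities. Recall that the sum of the zeros of a theta function of order two is determined, modulo periods, by its multipliers. If such a function vanishes at two points with a different sum, it is zero. With $\al=y_1-y_2$, we have
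\begin{equation}\label{E1}
T_\al(\kappa)\bigl([\kappa+y_1-x+\eta][x-y_2+\eta]\bigr)=\chi(\kappa)\,[\kappa+y_2-x-\eta][x-y_1-\eta].
\end{equation}
Indeed, the three terms are theta functions of $x$ of order two with the same multipliers, and the sum of the zeros is $\kappa+y_1+y_2$. Both sides equal $-\chi(\kappa)[h][\kappa-\al]$ at $x=y_1-\eta$, and $-[\kappa+h][\al+h]$ at $x=y_2-\eta$. Replacing $(\kappa,x)$ by $(-\kappa,x-\kappa)$ gives
\begin{equation}\label{E2}
T_\al(-\kappa)\bigl([\kappa+y_2-x-\eta][x-y_1-\eta]\bigr)=\chi(-\kappa)\,[\kappa+y_1-x+\eta][x-y_2+\eta].
\end{equation}

Next let $\beta=x_1-x_2$, $\kappa=\nu_1-\nu_2$ and
\[
f(\nu_1,\nu_2)=[\nu_1+y_1-x_1]\,[\nu_2+y_2-x_2]\,[x_1-y_2+\eta]\,[x_2-y_1-\eta].
\]
Then
\begin{equation}\label{E3}
T_\al(\kappa)f(\nu_1,\nu_2)=T_\beta(\kappa)f(\nu_2,\nu_1).
\end{equation}
As functions of $x_1$, all four terms have the multipliers of a theta function of order two whose zeros have the sum $\nu_1+y_1+y_2-\eta$. The poles at $x_1=x_2$ on the right side cancel. At $x_1=y_2-\eta$ both sides equal
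\[
[\al+h]\,[\beta+h]\,[\nu_1+\eta]\,[\nu_2+y_1-x_2].
\]
At $x_1=y_2+\nu_1$ both sides equal
\[
-\frac{[h]\,[\kappa-\al]}{[\kappa]}\,[\nu_1+\eta]\,[\nu_2+y_2-x_2]\,[x_2-y_1-\eta].
\]
This proves \eqref{E3}.

Finally, let $g^\pm(\kappa)=[\kappa+y-x\pm\eta][x+y+\eta]$. Setting $(y_1,y_2)=(y,-y)$ in \eqref{E1}, and then exchanging $x$ and $y$, we get
\begin{equation}\label{E4}
T_{2y}(\kappa)\,g^+(\kappa)=\chi(\kappa)\,s_xg^+(-\kappa),\qquad
\chi(\kappa)\,s_yg^-(\kappa)=T_{2x}(\kappa)\,g^-(-\kappa).
\end{equation}

Now we follow the three cases of Section \ref{sec exch} for $\Theta_p\Psi$ and $\Theta^0_p\Psi$, with $y=z$.

If $j<m$ and the zero coordinate in $\Theta^0_p$ is $\nu_{j+1}$ or $\nu_j$, then \eqref{star} holds term by term, by \eqref{E1} or \eqref{E2}.

For every other $j<m$, the positions $j$ and $j+1$ carry the same shift $\pm\eta$, which we absorb into $\nu_1,\nu_2$ in \eqref{E3}. By \eqref{E3} and \eqref{adj}, the operator $T_\al(\kappa)$ is transferred to $\Psi$. There it produces the factor $\chi(\kappa)$ and exchanges the two coordinates of $\nu$. This is \eqref{star}.

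Let $j=m$. If $\Psi$ has type $\tD$, the first identity in \eqref{E4} with $\kappa=\nu_m$, together with \eqref{adj}, gives the relation of type $\tC$ for the transform. If $\Psi$ has type $\tC$, the second identity gives the relation of type $\tD$ in the same way. The one remaining case is $b=m$ in $\Theta^0_p$. There $s_m\nu=\nu$ and every term is even in $z_m$, so the relation of type $\tD$ holds.

The statement about $\Theta^\vee_p$ follows by exchanging $z$ and $\nu$. \qed

\subsection{Proof of Lemma \ref{lem ell base}}
For a word without zeros, \eqref{K} gives $K(x;y)=K(y;x)$. So Lemma \ref{lem van} shows that in $\Theta^\vee_{\mu+\eta}$, evaluated at $\nu=\mu$, only the point $\mu+\eta$ of the orbit contributes. With $l'=m-1$, it shows that in $\Theta^\vee_{(\mu'+h,0)}$, evaluated at $\nu=\mu+\eta$, only the point $(\mu'+h,0)$ contributes.

We argue by induction on $m$. In type $\tD$, the preceding paragraph leaves only the sum in $\Theta^0_{\ga'-\eta}$, with $b=m$. By the statement for $\tC_{m-1}$, only $x=\ga'-\eta$ contributes to it. By Lemma \ref{lem van}, the factor $K_m(\ga'-\eta;z)$ vanishes unless $z'=\ga'$.

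In type $\tC$, the statement for $\tD_m$ and the operation $\Pi$ leave only $x=\ga-\eta$. In type $\tB$, the first paragraph and the statement for $\tC_m$ do the same. In both types the factor $K(\ga-\eta;z)$ vanishes unless $z=\ga$.

At $z=\ga$, the argument of every bracket in the remaining term depends on $\ga$ or on $\mu$. So this term is nonzero for generic values. \qed

\end{document}
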